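# Stochastic Knapsack: Near-Optimal Policies with Logarithmically Many Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

A policy for Stochastic Knapsack packs items of known value and independent random size. It is *$k$-semi-adaptive* if it checks the remaining capacity at most $k$ times. Barak and Talgam-Cohen introduced this model and showed that constantly many queries give a constant fraction of the fully adaptive optimum. We ask how many queries give essentially all of it.

Our first contribution determines this number. For integer sizes and capacity $C$, there is a policy that makes $O(\varepsilon^{-6}\log C)$ queries and earns a $1-\varepsilon$ fraction of the optimum. The bound does not depend on the number of items, uses no extra capacity, and holds for both the standard and the risky variant. With $o(\log C)$ queries, a factor of $2-o(1)$ can be lost. For real sizes, $O(\varepsilon^{-6}\log(2/\eta))$ queries suffice given $\eta$ extra capacity, and the dependence on $\eta$ is optimal.

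Our second contribution rules out a fully polynomial approximation scheme. Approximating the optimum within $1+1/n$ is PSPACE-hard, even with unit values, two-point sizes and capacity at most $n$.

## 1 Introduction

**Adaptivity.** In Stochastic Knapsack, due to Dean, Goemans and Vondrák [DGV08], an item's size is revealed only when it is inserted. Inserting ends when the policy stops or the knapsack overflows. In NonRisky-SK an overflow costs only the offending item. In Risky-SK it costs everything. An optimal policy may inspect the knapsack after each of the $n$ items, whereas a non-adaptive policy never does and loses a constant factor.

**Semi-adaptivity.** Barak and Talgam-Cohen [BT26] study the range in between by charging one *query* per inspection. With $\tilde O(1/\varepsilon)$ queries they obtain ratio $3+O(\varepsilon)$ for NonRisky-SK and about $6.44+O(\sqrt\varepsilon)$ for Risky-SK. Their only lower bound for policies that query is $1.18$, for a single query. This leaves open how many queries are needed for ratio $1+\varepsilon$.

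**The challenge of a nearly full knapsack.** A natural attempt is to insert items in batches that are unlikely to contain two large realizations. The following example shows why this is not enough.

**Example 1.1.** The capacity is $C\ge 2^{n+1}$. Item $i\in[n]$ has value $p$. Its size is $2^{i-1}$ (*small*) with probability $1-p$, and $C-2^{i-1}+1$ (*large*) otherwise.

An adaptive policy inserts $1,2,3,\dots$ and stops at the first large size, which fills the knapsack exactly. A batch that runs one item past this point overflows, although that item is tiny. Batches therefore need spare room, and a policy without extra capacity has to create that room itself.

### 1.1 Our Results

The results apply to both variants.

| Quantity | Bound type | Our bound | Previous best | Where to find |
|---|---|---|---|---|
| Queries for ratio $1+\varepsilon$, integer capacity $C$ | Upper | $O(\varepsilon^{-6}\log C)$ | $n$, or $\mathrm{poly}(C/\varepsilon)$ blocks (*) | Corollary 4.2 |
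| Queries for ratio $1+\varepsilon$, capacity $1+\eta$ | Upper | $O(\varepsilon^{-6}\log\frac2\eta)$ | $\mathrm{poly}(\frac1{\varepsilon\eta})$ blocks (*) | Theorem 4.1 |
| Queries for ratio $1.99$ | Lower | $\Omega(\log C)$ | ratio $1.18$ for one query in Risky-SK [BT26] | Theorem 5.1 |
| Computing the optimum within $1+1/n$ | Lower | PSPACE-hard | exact optimization in dimension $\ge2$ [DGV05] | Theorem 6.1 |

*Table 1: Results at a glance. (\*) The block-adaptive policies of [BGK11, LY13, FLX18].*

**A logarithmic threshold (Sections 4–5).** Let $G_k(C)$ be the worst ratio between the fully adaptive optimum and the best $k$-query policy, over instances with integer sizes and capacity $C$. As $C$ grows,
$$
G_k(C)=1+o(1)\ \text{ if } k=\omega(\log C),\qquad G_k(C)\ge 2-o(1)\ \text{ if } k=o(\log C).
$$
So the number of queries needed for near-optimality is, up to a constant factor, the number of bits of the capacity. The upper bound is our main theorem. Like other bounds on adaptivity gaps, it places no limit on computation.

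**No fully polynomial scheme (Section 6).** The query bound is polynomial in $1/\varepsilon$. We show that the running time cannot be, unless $\mathrm{P}=\mathrm{PSPACE}$. This also excludes pseudo-polynomial algorithms. It holds for unit values, where the deterministic problem is solved by sorting.

**Organization.** Section 2 fixes notation and Section 3 outlines the proofs. Sections 4–6 contain the proofs, and Section 7 concludes.

### 1.2 Related Work

**Stochastic Knapsack.** The best published polynomial-time ratio for NonRisky-SK without extra capacity is $2+\varepsilon$ [Bha11, LY13, Ma18]. For Risky-SK see [LV14, FLX18, BT26].

The work closest to our upper bound is the *block-adaptive* approach of Bhalgat, Goel and Khanna [BGK11], developed further in [LY13, FLX18]. It achieves $1+\varepsilon$ with $\eta$ extra capacity, using a number of blocks polynomial in $1/\eta$. We borrow its idea of following a policy's likely path and cutting it into blocks of small risk. Steering a non-adaptive block by privately sampled outcomes is also standard; see [GNS17]. The new ingredients are a self-generated reserve that sets the scale of the blocks, and an error analysis that does not sum over scales.

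**Limited adaptivity.** The number of rounds needed for near-optimality has been studied for submodular maximization [BS18] and stochastic submodular cover [AAK19, GGN21].

**Hardness.** Dean et al. [DGV05, DGV08] prove PSPACE-hardness for related problems, including stochastic packing in every fixed dimension $d\ge2$. We know of no published result that excludes a fully polynomial scheme for the basic one-dimensional problem. Our reduction follows the familiar route through stochastic satisfiability [Pap85], with counters stored in the digits of the sizes. Moseley, Pruhs, Uetz and Zhou [MPUZ26] prove #P-hardness for a parallel-machine scheduling problem with unit weights and two-point distributions.

## 2 Preliminaries

**Problem Setup.** Item $i\in[n]$ has a value $v_i\ge0$ and an independent, finitely supported size $S_i\ge0$. An overflow occurs when the total inserted size exceeds the capacity. The capacity is $1$ in Sections 2 and 4, and an integer $C\ge2$ elsewhere.

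**Semi-adaptive policies.** As in [BT26], a query reveals the total size inserted so far. Let $\mathrm{ADAPT}$ be the optimal expected value with unlimited queries, and $A_k$ the optimum with at most $k$ queries. Let $A_k^\eta$ be the latter optimum when the capacity is raised to $1+\eta$. Randomization does not increase these quantities.

We may assume that a query reveals the individual sizes of the items inserted since the previous query. Indeed, the policy can resample these sizes from their conditional law given their sum. This changes neither the total nor the law of its later decisions.

We need the known fact [DGV08, FLX18] that the optima of the two variants are comparable.

**Lemma 2.1.** *The NonRisky-SK optimum $A$ is at most six times the Risky-SK optimum $\rho$.*

*Proof.* If $\rho=0$, no valuable item can fit, so $A=0$. Otherwise run the optimal non-risky policy. Let $E$ be the event that its collected value reaches $2\rho$, and let $a^*$ be the value when this first happens. Stopping at that moment is a risky policy, so $\mathbb E[a^*\mathbf 1_E]\le\rho$ and $\Pr(E)\le1/2$. Hence $A\le2\rho+\mathbb E[a^*\mathbf 1_E]+\Pr(E)A\le3\rho+A/2$. ∎

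### 2.1 Auxiliary Definitions

A *state* $x=(a,c,R)$ lists the value collected, the remaining capacity and the unused items. *Moving* with item $i$ and size $s$ leads to
$$
\big(a+v_i\mathbf 1[s\le c],\ c-s,\ R\setminus\{i\}\big).
$$

Let $U(x)$ be the optimal expected further gain from $x$, counting forfeited value as a loss. For $c<0$ it equals the *floor*, which is $0$ in NonRisky-SK and $-a$ in Risky-SK. For $0\le c\le1$ we have $0\le U(x)\le\mathrm{ADAPT}$.

The function $U$ is nondecreasing in $c$ and in $R$, because a policy for a poorer state can be simulated in a richer one. It is nonincreasing in $a$, because $a$ enters only as a possible loss. In particular, **$U$ never increases along a move**.

Fix an optimal policy $\pi$ that maps states to actions. A state is *final* if $c<0$ or $\pi$ stops there. At a final state the payoff is $a+U(x)$.

## 3 Technical Overview

### 3.1 The Query Bounds (Sections 4–5)

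Our policy runs $\pi$ on a virtual knapsack. With probability $\varepsilon$ it skips a requested item and only samples its size. This costs an $\varepsilon$ fraction of the value and builds a *reserve* $\sigma$ of real capacity.

Sizes far below $\sigma$ need not be observed individually, since the reserve absorbs their fluctuations. The policy therefore batches items until there is a small chance of a size comparable to $\sigma$. Each batch, together with the item that follows it, raises $\log\sigma$ by a fixed amount in expectation. This gives $O(\log(1/\eta))$ queries.

Sometimes a batch takes more room than the simulation can account for. This has constant probability at each of the $\log(1/\eta)$ scales, so a union bound would cost another logarithm. Instead we charge the excess to the virtual knapsack and measure the resulting drop in $U$, one level at a time. The excess can push $U$ below a level only if it is comparable to the distance from that level. Sizes that large quickly enter the reserve through skipped items. Each level is thus exposed to a bounded amount of risk, regardless of the number of scales.

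The lower bound analyzes Example 1.1. Each query protects at most one item from causing an overflow.

### 3.2 Hardness (Section 6)

If values are proportional to expected sizes, the total expected value is determined by the total expected size. A suitable family of closing items then lets us reward an arbitrary set of total sizes.

A total of polynomial magnitude cannot record a whole truth assignment. We therefore check one step at a time. With small probability, an item takes a special size that writes its type into the total. The rewarded set then tests whether inserting that item was legal.

## 4 Power of Logarithmically Many Queries: Upper Bound

**Theorem 4.1.** *In both variants, for all $\varepsilon\in(0,1)$ and $\eta\in(0,1]$, there is $k=O(\varepsilon^{-6}\log(2/\eta))$ such that every instance satisfies $A_k^\eta\ge(1-\varepsilon)\mathrm{ADAPT}$.*

For integer sizes, capacities $C$ and $C+1/2$ are equivalent. Taking $\eta=1/(2C)$ gives the following.

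**Corollary 4.2.** *For integer sizes and capacity $C$, there is a policy with $O(\varepsilon^{-6}\log C)$ queries and expected value at least $(1-\varepsilon)\mathrm{ADAPT}$ that uses no extra capacity.*

It suffices to prove the theorem with loss $10\varepsilon$, for $\varepsilon\le1/2$. Set
$$
\kappa=\frac{\varepsilon}{36},\qquad \delta=\frac{\varepsilon^2\kappa}{32},\qquad Q=\left\lceil\frac1\varepsilon\left(2+\frac{16\ln(4/\eta)}{\varepsilon\kappa\delta}\right)\right\rceil .
$$
The policy will make at most $2Q=O(\varepsilon^{-6}\log(2/\eta))$ queries.

### 4.1 The Policy

The policy keeps a virtual state $x=(a,c,R)$, initially $(0,1,[n])$. The *reserve* $\sigma$ is defined so that $c+\sigma$ is the real remaining capacity. Initially $\sigma=\eta$.

To *offer* an item, mark it independently with probability $\varepsilon$. Insert it if it is unmarked and has never been inserted. Its *outcome* is its real size if it is inserted now, and a fresh private sample from its distribution otherwise. Given the past and the marks, the outcomes of offered items are independent and have their true distributions.

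At the start of each step put $\theta=\kappa\sigma$. The *load* of item $i$ is $\lambda_i=\mathbb E[\min(S_i/\theta,1)]$.

**Algorithm 1: Reserve-and-Batch.** Perform at most $Q$ rounds, each consisting of a batch step followed by a single step. Stop as soon as $x$ is final.

*Batch step.*

1. **Plan.** Simulate $\pi$ from $x$, drawing each size $f_j$ from the item's distribution conditioned on being at most $\theta$. Before adding each item, end the plan if
   - (i) the simulated state is final, or else
   - (ii) the sum of the $f_j$ exceeds $\theta$, or else
   - (iii) adding the item would raise the plan's total load above $\delta$.
2. **Execute.** Offer the planned items in order, then query once. Number these items $1,\dots,m$ and call their outcomes $S_1,\dots,S_m$. Let $\tau$ be the first index with $S_\tau>\theta$. If there is none, put $\tau=m+1$ and $S_\tau=0$.
3. **Form the tentative state $\tilde x$.** Starting from $x$, move with the items $j<\tau$ using the sizes $f_j$. If $\tau\le m$, also move with item $\tau$ using the size $S_\tau$.
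4. **Accept or reject.** Let $T=\sum_{j\le m}S_j$ and $Y=T-S_\tau$. If $Y\le2\theta$, *accept* and set $x\leftarrow\tilde x$. Otherwise *reject* and set $x\leftarrow(a,c-T,R)$.

*Single step.* Offer the item $\pi(x)$, query, and move with its outcome. A single step is always accepted, and $\tilde x$ denotes its new state.

An inserted item may remain in $R$. If $\pi$ asks for it later, it is offered again but not inserted again. If an overflow cuts a batch short, we still draw the remaining outcomes for the analysis.

In the statements about one step, all expectations are conditional on the past. Primes denote the state after the step. We write $g=\tilde a-a\ge0$ for the tentative gain.

**Lemma 4.3.** *Each step has the following properties.*

*(a) The state $\tilde x$ is distributed as the state of $\pi$, run from $x$ until a stopping time. In particular, $\mathbb E[g+U(\tilde x)]=U(x)$.*

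*(b) The step is rejected with probability at most $\delta$, even conditioned on the plan, the marks, $\tau$ and $S_\tau$. These determine $\tilde x$.*

*Proof.* Both claims are immediate for a single step, so consider a batch.

For (a), suppose the tentative run reaches item $j$. It uses $S_j$ if $S_j>\theta$, and otherwise the independent sample $f_j$ from the conditional law. The size it uses therefore has the item's true distribution. Whether the run continues depends only on the sizes it has used so far.

For (b), rejection implies $\sum_{j\ne\tau}\min(S_j/\theta,1)\ge1$. The conditioning forces $S_j\le\theta$ for $j<\tau$ and does not affect the outcomes with $j>\tau$. So each term has conditional mean at most $\lambda_j$, and these loads sum to at most $\delta$. ∎

The same use of Markov's inequality shows the following. Given the plan, the outcomes of any fixed subset of planned items sum to more than $\theta$ with probability at most $\delta$.

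### 4.2 The Reserve Grows

For $t\ge\theta$, let $M_t$ be the sum of the truncated means $\mathbb E[\min(S_j,t)]$ over the items offered in the step, averaged over the plan.

We define a truncated version $Z_t$ of the change in the reserve. In a single step with outcome $S$, let $Z_t=\min(S,t)\mathbf 1[\text{marked}]$. In a batch step, let $F=\sum_{j<\tau}f_j$, let $Y_{\rm in}$ be the part of $Y$ due to items inserted in this step, and put
$$
Z_t=\big(F+\min(S_\tau,t)\,\mathbf 1[\tau\text{ is marked}]-Y_{\rm in}\big)\,\mathbf 1[\text{accept}].
$$

**Lemma 4.4.** *For every $t\ge\theta$ fixed before the step:*

*(a) $-2\theta\le Z_t\le2\theta+t$ and $\sigma'\ge\sigma+Z_t$. In particular, the reserve stays positive.*

*(b) $\mathbb E[Z_t]\ge\varepsilon M_t/2$.*

*(c) $\mathbb E[Z_\theta^2]\le9\theta M_\theta$.*

*Proof.* For a single step, $\mathbb E[Z_t]=\varepsilon M_t$ and $0\le Z_t\le t$, and all claims follow. Consider a batch.

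The reserve changes by the virtual capacity used minus the real capacity used. On rejection this difference is nonnegative. On acceptance it is $F+S_\tau\mathbf 1[\tau\text{ is not inserted}]-Y_{\rm in}$. Rule (ii) gives $F\le2\theta$, and acceptance gives $Y_{\rm in}\le2\theta$. This proves (a).

Write $M_t=s+b$, where $s$ is the contribution of outcomes at most $\theta$ and $b$ that of outcomes above $\theta$. Item $j$ enters the plan before $f_j$ is drawn, and $\Pr(S_j\le\theta)\ge1-\delta$. Hence
$$
s\le\mathbb E\Big[\sum_{j\le m}f_j\Big]\le2s.\tag{1}
$$
Given the plan, all outcomes are at most $\theta$ with probability at least $1-\delta$. Together with Lemma 4.3(b), this yields
$$
\mathbb E\big[F\,\mathbf 1[\text{accept}]\big]\ge(1-\delta)^2s,\qquad
\mathbb E\big[\min(S_\tau,t)\,\mathbf 1[\tau\text{ marked, accept}]\big]\ge\varepsilon(1-\delta)^2b .
$$

Outcomes at most $\theta$ contribute at most $(1-\varepsilon)s$ to $\mathbb E[Y_{\rm in}]$, since marked items are not inserted. An outcome $S_j>\theta$ contributes only if an earlier outcome exceeds $\theta$. That event is independent of $S_j$ and has probability at most $\delta$. On acceptance such an outcome satisfies $S_j\le2\theta\le2\min(S_j,t)$. Therefore
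$$
\mathbb E\big[Y_{\rm in}\mathbf 1[\text{accept}]\big]\le(1-\varepsilon)s+2\delta b.\tag{2}
$$
Combining these bounds,
$$
\mathbb E[Z_t]\ge(\varepsilon-2\delta)s+\big(\varepsilon(1-2\delta)-2\delta\big)b\ge\tfrac\varepsilon2(s+b),
$$
which is (b).

For $t=\theta$, (1) and (2) give $\mathbb E|Z_\theta|\le2s+b+(s+2\delta b)\le3M_\theta$. Since $|Z_\theta|\le3\theta$, part (c) follows. ∎

Because $\sigma>0$, a real overflow forces $c<0$. So the policy never tries to continue after a real overflow.

**Lemma 4.5.** *The policy ends in a non-final state with probability at most $\varepsilon$.*

*Proof.* Let $\Lambda=M_\theta/\theta$ be the expected load of a step. We have $\ln(1+y)\ge y-y^2$ for $y\ge-1/2$, so Lemma 4.4 gives
$$
\mathbb E\big[\ln(1+Z_\theta/\sigma)\big]\ge\Big(\frac\varepsilon2-9\kappa\Big)\kappa\Lambda=\frac{\varepsilon\kappa}4\Lambda .
$$
The reserve starts at $\eta$ and is at most $2$ at the start of the last step. The last step contributes at most $\ln2$. So on every run these logarithms sum to at most $\ln(4/\eta)$, and
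$$
\mathbb E\sum_{\text{steps}}\Lambda\le\frac{4\ln(4/\eta)}{\varepsilon\kappa}.\tag{3}
$$

Now fix a round. Let $\Lambda_1$ and $\Lambda_2$ be the expected loads of its two steps, conditioned on the start of the round. Call the batch *clean* if $T\le\theta$. Given the plan, this has probability at least $1/2$. A clean batch is accepted and leads to the planned state. We bound the probability of each reason for ending the plan.

- In case (i), a clean batch ends the run. So $\Pr(\text{i})\le2\Pr(\text{this round reaches a final state})$.
- By (1) and Markov's inequality, $\Pr(\text{ii})\le2\Lambda_1$.
- In case (iii), the loads of the plan and of the next item sum to more than $\delta$. After a clean batch, the single step offers that next item. The reserve has grown by at most $2\theta\le\sigma$, so the item's load has at most halved. Thus $\delta\Pr(\text{iii})\le\Lambda_1+4\Lambda_2$.

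Adding the three bounds,
$$
1\le2\Pr(\text{this round reaches a final state})+\frac4\delta(\Lambda_1+\Lambda_2).
$$
Sum over rounds and apply (3). The expected number of rounds is at most $2+16\ln(4/\eta)/(\varepsilon\kappa\delta)\le\varepsilon Q$. A non-final ending requires $Q$ rounds, so Markov's inequality proves the lemma. ∎

### 4.3 Rejections Do Little Damage

**Lemma 4.6.** *Let $W=\mathbb E\sum_{\text{steps}}g$. Then $W\le7\,\mathrm{ADAPT}$. In particular, the last value $a_{\rm end}$ of $a$ satisfies $\mathbb E[a_{\rm end}]\le7\,\mathrm{ADAPT}$.*

*Proof.* Let $\bar U$ be the function $U$ for NonRisky-SK. By Lemma 4.3(a) and optimality of $\bar U$,
$$
\mathbb E[g]\le\mathbb E[\bar U(x)-\bar U(\tilde x)].
$$
The difference on the right is nonnegative, and it equals $\bar U(x)-\bar U(x')$ on acceptance. On rejection, $\bar U(x)-\bar U(x')\ge0$. Lemma 4.3(b) thus gives $\mathbb E[\bar U(x)-\bar U(x')]\ge(1-\delta)\mathbb E[g]$. Summing over steps and using Lemma 2.1, we get $(1-\delta)W\le6\,\mathrm{ADAPT}$. ∎

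The *damage* of a step is
$$
D=\big(U(a,c,R)-U(a,c-T,R)\big)\mathbf 1[\text{reject}].
$$
The next lemma is the reason that the number of scales does not enter the loss.

**Lemma 4.7.** $\mathbb E\sum_{\text{steps}}D\le\varepsilon\,\mathrm{ADAPT}$.

*Proof.* Fix a real number $\ell$, called a level. It is *active* in state $x$ if $\text{floor}\le\ell<U(x)$. Neither $U$ nor the floor ever increases during the run. So the steps that start with $\ell$ active are consecutive.

For an active level, define
$$
\gamma=\inf\{c^*:U(a,c^*,R)>\ell\}\in[0,c],\qquad H=c+\sigma-\gamma\ge\sigma .
$$
The real capacity $c+\sigma$ never increases. The threshold $\gamma$ never decreases, since $a$ grows and $R$ shrinks. Hence $H$ never increases.

*Step 1: Bounding the risk of one step.* Let $E_\ell$ be the event that the step is rejected and $U(a,c,R)>\ell\ge U(a,c-T,R)$. Then $D=\int\mathbf 1[E_\ell]\,d\ell$.

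On $E_\ell$ the level is active, and
$$
T\ge\max(c-\gamma,\,2\theta)\ge\kappa H.
$$
Moreover, rejection implies $T-S_j>\theta$ for every planned item $j$. For $j=\tau$ this holds because $Y>2\theta$. For $S_j\le\theta$ it holds because $T>2\theta$. For any other $j$ it holds because $T-S_j\ge S_\tau>\theta$. Consequently
$$
\mathbf 1[E_\ell]\le\sum_{j\le m}\min\Big(\frac{S_j}{\kappa H},1\Big)\,\mathbf 1[T-S_j>\theta].
$$
Given the plan, the two factors of each term are independent, and the second has mean at most $\delta$. Since $\kappa H\le H/2$, Lemma 4.4(b) gives
$$
\Pr(E_\ell)\le\frac{\delta M_{H/2}}{\kappa H}\le\frac{2\delta}{\varepsilon\kappa}\,\mathbb E\Big[\frac{Z_{H/2}}H\Big].\tag{4}
$$
For a single step with $\ell$ active, the left side is zero and the right side is nonnegative. So the outer inequality in (4) holds there too.

*Step 2: Summing over time.* Consider $\sigma/H\in(0,1]$. If $\ell$ is active both before and after a step, then
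$$
\frac{\sigma'}{H'}\ge\frac{\sigma'}H\ge\frac\sigma H+\frac{Z_{H/2}}H .
$$
In the last active step, $Z_{H/2}\le2\theta+H/2\le H$. So on every run, the sum of $Z_{H/2}/H$ over the active steps is at most $2$. By (4),
$$
\mathbb E\sum_{\text{steps}}\mathbf 1[E_\ell]\le\frac{4\delta}{\varepsilon\kappa}\Pr(\ell\text{ is ever active}).
$$

*Step 3: Integrating over levels.* Every level that is ever active lies in $[-a_{\rm end},\mathrm{ADAPT}]$. By Lemma 4.6, the expected total damage is at most $\frac{4\delta}{\varepsilon\kappa}\cdot8\,\mathrm{ADAPT}=\varepsilon\,\mathrm{ADAPT}$. ∎

### 4.4 Proof of Theorem 4.1

**The virtual payoff.** On acceptance, $a+U$ changes by $g+U(\tilde x)-U(x)$. This quantity has mean zero by Lemma 4.3(a), and it is at most $g$. On rejection, $a+U$ changes by $-D$ instead. By Lemma 4.3(b), the expected change in one step is at least $-\delta\,\mathbb E[g]-\mathbb E[D]$.

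Initially $a+U=\mathrm{ADAPT}$. Stopping in a final state gives virtual payoff $a+U$. Stopping in a non-final state loses at most $\mathrm{ADAPT}$ compared with $a+U$. By Lemmas 4.5–4.7, the expected virtual payoff is at least
$$
(1-7\delta-2\varepsilon)\,\mathrm{ADAPT}.
$$

**The real payoff.** Say that an item is *credited* when its value is added to $a$. This happens at most once per item. We claim that an item that is unmarked when credited has been inserted without overflowing. There are three cases.

- It was inserted in an earlier step. That step ended with $c\ge0$, so there was no real overflow.
- It is inserted in the current single step. Its size is at most $c$, so it fits.
- It is item $j$ of the current accepted batch. The real size of the batch up to $j$ is at most $2\theta+S_\tau\mathbf 1[j=\tau]$. If $j=\tau$, being credited requires $S_\tau\le c$. So this size is at most $c+\sigma$.

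In Risky-SK, a positive virtual payoff also requires $c\ge0$ at the end, and then the real knapsack has not overflowed. In both variants, therefore, the real payoff is at least the virtual payoff minus the value of the items that were marked when credited.

The marks of a step are independent of its tentative state and of its acceptance. So the subtracted value has mean $\varepsilon\,\mathbb E[a_{\rm end}]\le7\varepsilon\,\mathrm{ADAPT}$. The total loss is at most $(7\delta+9\varepsilon)\mathrm{ADAPT}\le10\varepsilon\,\mathrm{ADAPT}$. ∎

### 4.5 Implied Improvements

For constant $\eta$ and $\varepsilon$, constantly many queries achieve ratio $1+\varepsilon$. For fixed $\varepsilon$, the extra capacity needed decays exponentially in the number of queries.

With integer sizes, a $k$-query policy is a tree of at most $(C+1)^{k+1}$ blocks. So for $C=\mathrm{poly}(n)$ and fixed $\varepsilon$, there are near-optimal policies with $O(\log n)$ queries and quasi-polynomial description length.

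## 5 Limitations of Fewer Queries: Lower Bound

**Theorem 5.1.** *If $k=o(\log C)$, then $G_k(C)\ge2-o(1)$ for NonRisky-SK and $G_k(C)\ge e-o(1)$ for Risky-SK.*

The bounds persist with capacity $C+1/2$. So the dependence on $\eta$ in Theorem 4.1 is also optimal. The instance adapts the nearly Bernoulli items with geometrically spaced sizes from [BT26].

*Proof.* Take Example 1.1 with $n=\lfloor\log_2C\rfloor-1$ and $p=L/n$, where $L=(n/(k+1))^{1/3}$. Then $L\to\infty$ and $(k+2)L^2/n\to0$. Call these the *chain* items. For NonRisky-SK add a *prize* of value $n$, with size $0$ with probability $1/n$ and size $C+1$ otherwise.

**Step 1: The adaptive policy.** Insert the chain items in increasing order, up to and including the first large one. They all fit, and they earn $1-(1-p)^n\ge1-e^{-L}$ in expectation. In NonRisky-SK, attempting the prize afterwards adds $1$.

**Step 2: Each block protects one item.** Two large items overflow together. A large item $i$ also overflows together with any chain item $j>i$. So a set of chain items fits only if all of them are small, except possibly the one of highest index.

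Fix a deterministic $k$-query policy. Its *default sequence* lists the chain items it inserts when all of them are small, until it stops or attempts the prize. This sequence has some length $m$, and the queries divide it into at most $k+1$ blocks.

Let $E$ be the event that the first large item of the default sequence has the highest index in its block. Then $\Pr(E)\le(k+1)p$. If the sequence contains a large item and $E$ fails, the knapsack overflows before the next query and before the prize.

**Step 3: Bounding the value.** In Risky-SK, outside $E$ the policy earns something only if all $m$ items are small. The total chain value is $L$, so
$$
A_k\le mp(1-p)^m+L\Pr(E)\le 1/e+o(1).
$$

In NonRisky-SK, the first $j$ items of the default sequence fit with probability at most $(1-p)^{j-1}$. Outside $E$, chain items inserted before the prize thus contribute at most $1-(1-p)^m$. The prize contributes the probability that it is attempted, which is at most $(1-p)^m+\Pr(E)$. Chain items contribute at most $L\Pr(E)$ on $E$, and at most $L/n$ after the prize. Hence $A_k\le1+o(1)$. ∎

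## 6 Limitations of Polynomial Time: No FPTAS

**Theorem 6.1.** *In both variants, given an $n$-item instance and a number $\vartheta\ge1$, it is PSPACE-hard to distinguish $\mathrm{ADAPT}\ge\vartheta$ from $\mathrm{ADAPT}\le(1-1/n)\vartheta$. This holds even if all values equal $1$, each size takes at most two values, and all sizes, probability denominators and the capacity are integers at most $n$.*

We reduce from stochastic satisfiability. The input is a CNF formula $\varphi$ with $m$ clauses on variables $x_1,\dots,x_{2r}$, which are set in this order. Odd variables are uniformly random. A player chooses each even variable after seeing the earlier ones. Let $\mathrm{val}(\varphi)$ be the best probability of satisfying $\varphi$.

It is PSPACE-hard to distinguish $\mathrm{val}(\varphi)=1$ from $\mathrm{val}(\varphi)\le1/2$. This follows from Shamir's public-coin protocol with perfect completeness [Sha92], by encoding the verifier's computation in the player's last variables. We may assume that no clause contains both a variable and its negation.

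### 6.1 Reduction to a Target Game

A *target game* consists of $N$ items with independent positive integer sizes, and a set $\mathcal T\subseteq\{0,\dots,K\}$. Here $K$ is the largest possible total size. A policy inserts items adaptively, with no capacity limit. It wins if it stops with a total in $\mathcal T$. Let $\mathrm{hit}$ be the best winning probability.

**Lemma 6.2.** *Let $N=5r+m$ and $B=N+1$. In polynomial time one can construct a target game with $N$ two-point items, all of mean $\mu=B^3+\frac12$, such that $4B^5\le K\le2B^6$ and:*

- *if $\mathrm{val}(\varphi)=1$, then $\mathrm{hit}=1$;*
- *if $\mathrm{val}(\varphi)\le1/2$, then $\mathrm{hit}\le1-1/(256B^4)$.*

*Proof.* **Step 1: The items.** There are $r$ *coins*, each of size $B^3$ or $B^3+1$ with equal probability. Every other item has a *type* $\ell\in[m+4]$ and a base size $\beta_\ell$.

- Each clause has one item, with its own type and base size $B$.
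- Each pair $(b,e)\in\{0,1\}^2$ has $r$ *move* items, with a common type and base size $B^2+e$.

An item of type $\ell$ is *audited* with probability $\gamma_\ell$. It then takes size $J_\ell=(B+\ell)B^4$ instead of its base size. Put $\gamma_\ell=(\mu-\beta_\ell)/(J_\ell-\beta_\ell)$, so that its mean is $\mu$. Since $B^5<J_\ell<2B^5$ and $J_\ell\ge(B+1)B^4$,
$$
\gamma:=\frac1{4B^2}\le\gamma_\ell\le\frac1{B^2}.
$$
In particular, with probability at least $1/2$ no item is audited.

Every reachable total has the form
$$
z+qB+tB^2+hB^3+uB^4,\qquad 0\le z,q,t,h<B .
$$
Here $h$ counts coins, $t$ counts unaudited moves, and $q$ counts unaudited clause items. The digit $z$ sums the $0/1$ increments from coins and unaudited moves. Finally, $u=0$ if there was no audit, $u=B+\ell<2B$ after a single audit of type $\ell$, and $u>2B$ after several audits.

**Step 2: The target set.** A move of type $(b,e)$ is *legal* at $(h,t,z)$ if $h=t+1$ and $z\equiv b\pmod2$. A clause item is *legal* if $h-t\in\{0,1\}$, $h+t\ge1$, and setting $x_{h+t}=z\bmod2$ satisfies its clause. The set $\mathcal T$ consists of the totals satisfying one of two conditions:

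- (F) $u=0$, $h=t=r$ and $q=m$.
- (A) $u=B+\ell$ for a type $\ell$ that is legal at $(h,t,z)$.

**Step 3: Completeness.** Alternate coins and legal moves, starting with a coin. Let $x_j$ be the parity of $z$ after the $j$th of them. The odd variables are then fresh random bits, and the choice of $e$ sets each even variable as a winning strategy prescribes. Insert each clause item when its clause is first satisfied. Stop at the first audit, or at the end.

An audit gives (A), because every typed item is inserted legally. Otherwise the run ends in (F). So $\mathrm{hit}=1$.

**Step 4: Soundness.** Fix a deterministic policy. Let $\omega_j$ be the increment of the $j$th inserted coin. Consider the run on $\omega$ in which no item is audited. Call $\omega$ *good* if this run inserts typed items only legally and ends in (F).

In a good run, legality forces coins and moves to alternate, starting with a coin. The successive parities of $z$ then form a satisfying assignment, since every clause item was inserted legally.

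A player can simulate this run as follows. Set $x_0=0$, feed the policy $\omega_j=x_{2j-1}\oplus x_{2j-2}$, and answer with the parity after the $j$th move. If the policy stops alternating, answer $0$ from then on. The bits $\omega_j$ are independent and uniform, and the player wins whenever $\omega$ is good. Hence $\Pr(\omega\text{ is good})\le\mathrm{val}(\varphi)\le1/2$.

If $\omega$ is not good, there are two cases.

*The audit-free run makes no illegal insertion.* Then it ends outside (F), so the policy loses whenever no audit occurs. This has probability at least $1/2$.

*The audit-free run makes an illegal insertion.* Condition on the coins inserted before the first illegal insertion, and let $\ell$ be its type. With probability at least $\gamma/2$, this item is the first to be audited. At that point the total is not in $\mathcal T$.

Further coins leave $t$ unchanged. For this $t$, type $\ell$ can be legal at only two values of $h$, and for only one parity at each. The parities after successive coins are independent and uniform. So with probability at least $1/4$, no number of further coins makes $\ell$ legal.

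In that event the policy must insert another typed item in order to win. That item is audited with probability at least $\gamma$, and then the policy loses. The conditional losing probability is thus at least $\gamma^2/8$.

Altogether the policy loses with probability at least $\gamma^2/16=1/(256B^4)$. ∎

### 6.2 From the Target Game to Unit Values

Set $C=2K+1$, $\Delta=2K+4$ and $M=(\Delta+1)^2$. For $y\in\{0,\dots,K\}$ define
$$
w(y)=1+\frac{K-y+\mathbf 1[y\in\mathcal T]}\mu .
$$
The function $w$ is nonincreasing and takes values in $[1,\Delta/2]$. The knapsack instance has capacity $C$ and the following items, all of value $1$.

- The $N$ *game items* of Lemma 6.2.
- For each $y$, $M$ *closers* of index $y$. Such a closer *fires* with probability $1/w(y)$ and then has size $C-y$. Otherwise it has size $0$.
- *Deposits.* In Risky-SK these are $\Delta$ items of size $0$. In NonRisky-SK they are $M$ items, each of size $C+1$ with probability $1/(\Delta+1)$ and size $0$ otherwise.

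**Lemma 6.3.** *Let $V=\Delta+1+(K+\mathrm{hit})/\mu$. In both variants, $V-2\Delta e^{-\Delta-1}\le\mathrm{ADAPT}\le V$.*

*Proof.* For any policy, let $X$ be the total size of the game items it attempts. The decision to attempt an item is independent of that item's size. This gives two identities:

- The expected number of attempted game items is $\mathbb E[X]/\mu$.
- The expected number of attempted closers is the expected sum of $w(y)$ over the closers that fire.

Note also that
$$
X/\mu+w(X)=1+(K+\mathbf 1[X\in\mathcal T])/\mu.\tag{5}
$$

For the upper bound, let $O$ be the event that a game item or a closer causes an overflow. A fired closer takes more than half the capacity. Outside $O$, at most one closer fires, and its index is at least $X$. On $O$, at most two closers fire. So the sum of $w(y)$ over fired closers is at most $w(X)+\Delta\mathbf 1_O$.

The game insertions form a randomized policy for the target game. By (5), game items and closers contribute at most
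$$
1+(K+\mathrm{hit})/\mu+\Delta\Pr(O).
$$

Deposits contribute at most $\Delta(1-\Pr(O))$. In Risky-SK this is because their value is forfeited on $O$. In NonRisky-SK, the expected number of deposits that fit is $\Delta$ times the probability that a deposit overflows, and that event is disjoint from $O$. Adding the two contributions gives $\mathrm{ADAPT}\le V$.

For the lower bound, first play the target game optimally. Then insert closers of index $X$ until one fires or all $M$ are used. Nothing overflows so far. Finally insert the deposits.

The closers earn at least $w(X)-\Delta e^{-M/(\Delta+1)}$ in expectation. The deposits earn at least $\Delta-\Delta e^{-M/(\Delta+1)}$. Now apply (5). ∎

*Proof of Theorem 6.1.* Since $\mu\le2B^3$, the two cases of Lemma 6.2 give values of $V$ that differ by at least $1/(512B^7)$. Since $\Delta>B^5$ and $B\ge7$, the error in Lemma 6.3 is below $1/(1024B^7)$. Take
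$$
\vartheta=\Delta+1+\frac{K+1}\mu-\frac1{1024B^7}\le4K .
$$
Then $\mathrm{ADAPT}\ge\vartheta$ in the first case, and $\mathrm{ADAPT}\le\vartheta-1/(1024B^7)$ in the second.

The number of items $n$ is polynomial in $B$, and $n\ge4K^3\ge4096KB^7$. So the relative gap is at least $1/n$, and all sizes, denominators and the capacity are at most $n$. ∎

### 6.3 Implied Limitations

**Corollary 6.4.** *The following hold in both variants.*

1. *Unless $\mathrm P=\mathrm{PSPACE}$, no algorithm approximates $\mathrm{ADAPT}$ within $1+\varepsilon$ in time polynomial in the input length, $C$ and $1/\varepsilon$. This remains true if the capacity may be increased by the factor $1+\varepsilon$.*
2. *Unless $\mathrm{MA}=\mathrm{PSPACE}$, policies earning $(1-\frac1{2n})\mathrm{ADAPT}$ cannot always be represented by polynomial-size circuits.*

*Proof.* For the first claim take $\varepsilon=1/(2n)$ in Theorem 6.1. The extra capacity is then less than $1$ and has no effect.

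For the second, Merlin sends the circuit and Arthur estimates its value by simulation, treating an invalid action as stopping. Payoffs lie in $[0,n]$ and the two cases differ by at least $1/(2n)$. So $O(n^4)$ runs suffice. ∎

## 7 Conclusion and Future Directions

For fixed $\varepsilon$, near-optimality in Stochastic Knapsack takes $\Theta(\log C)$ queries in the worst case, for both variants. At inverse-polynomial precision, even estimating the optimum is PSPACE-hard.

Our results have two main limitations. They do not determine the exact adaptivity gap for policies with no queries, which [BT26] pose as an open problem. Also, Algorithm 1 consults an optimal policy, so Theorem 4.1 bounds queries and not running time.

We have not optimized the factor $\varepsilon^{-6}$, and its true order is open. It would also be interesting to extend the reserve argument to correlated rewards and to several capacity constraints. With several constraints, the threshold $\gamma$ of Lemma 4.7 becomes a surface.
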